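\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\newtheorem{lem}{\sc Lemma}
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{cor}[lem]{\sc Corollary}
\newtheorem{thm}[lem]{\sc Theorem}
\newtheorem{df}[lem]{\sc Definition}

\begin{document}

\title{An invariant theoretic approach to graded codimensions of simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

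\begin{abstract}
Let $A$ be a finite dimensional complex algebra that is simple with respect to a grading by an arbitrary group. We compare the multilinear graded polynomials on $A$ with the multilinear maps that commute with the graded automorphisms of $A$. For associative $A$ we show that the dimensions of these two spaces differ by an exponentially small fraction, and we obtain an explicit asymptotic formula for the graded codimensions. Its leading constant was previously known for elementary and for fine gradings.

The method does not depend on associativity. For every simple algebra with operators whose structure tensor has a closed $SL(A)$--orbit we prove that the codimensions are asymptotic to $\alpha\, n^{-\frac12\dim {\rm Aut}(A)}(\dim A)^n$, with $\alpha$ explicit. This includes simple Lie, Jordan and alternative algebras, also with a grading, an involution or an action of a semisimple Hopf algebra.
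\end{abstract}

\footnotetext{{\it 2020 Mathematics Subject Classification:} Primary 16R10, 16W50; Secondary 16R30, 17B01, 14L24.}
\footnotetext{{\it Keywords:} graded simple algebra, graded codimension, automorphism group, closed orbit, covariant.}

\section{Introduction.}

Let $G$ be a group and let $A=\oplus_{g\in G}A_g$ be a finite dimensional $G$--graded associative algebra over $\cc$. It is called {\it $G$--simple} if $A^2\neq0$ and its only graded ideals are $0$ and $A$. By a theorem of Bahturin, Sehgal and Zaicev \cite{BSZ}, such an algebra has the form
\begin{equation}\label{BSZ}
A=\cc^\sigma H\otimes M_k(\cc),\qquad \deg(u_h\otimes e_{ij})=g_i^{-1}hg_j,
\end{equation}
where $H$ is a finite subgroup of $G$, $\cc^\sigma H$ is a twisted group algebra with cocycle $\sigma$ and basis $\{u_h\}$, and $(g_1,\dots,g_k)\in G^k$. The grading is {\it elementary} if $H=\{e\}$ and {\it fine} if $k=1$. It is a {\it crossed product grading} if $H=\{e\}$ and the tuple lists each element of $G$ once.

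Replacing $g_i$ by another element of $Hg_i$ does not change the graded isomorphism class, so we assume that $g_i=g_j$ whenever $Hg_i=Hg_j$. If the distinct entries of the tuple occur $k_1,\dots,k_r$ times, then $A_e=M_{k_1}(\cc)\oplus\dots\oplus M_{k_r}(\cc)$. We write
$$d=\dim A=|H|k^2,\qquad d_e=\dim A_e=k_1^2+\dots+k_r^2 .$$
One more invariant will be needed. Let $N$ be the group of all $t\in G$ such that $t$ normalizes $H$, conjugation by $t$ fixes the class of $\sigma$ in $H^2(H,\cc^\times)$, and $Htg_1,\dots,Htg_k$ is a rearrangement of $Hg_1,\dots,Hg_k$. It contains $H$ with index at most $r$.

The graded codimension $c_n^G(A)$ is the dimension, modulo the graded identities of $A$, of the span of the monomials $x_{\tau(1),h_{\tau(1)}}\cdots x_{\tau(n),h_{\tau(n)}}$, where $\tau\in S_n$, $h_i\in G$, and the variable $x_{i,h}$ takes its values in $A_h$. We recall what is known about its growth. For the trivial grading Regev \cite{Re}, using work of Formanek \cite{F1}, found
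\begin{equation}\label{regev}
c_n(M_k(\cc))\sim (2\pi)^{\frac{1-k}{2}}\,2^{\frac{1-k^2}{2}}\,k^{\frac{k^2+4}{2}}\,1!\,2!\cdots(k-1)!\ n^{\frac{1-k^2}{2}}k^{2n}.
\end{equation}
For fine gradings Aljadeff and Kanel-Belov \cite{AB} obtained
\begin{equation}\label{fine}
c_n^G(\cc^\sigma H)\sim |H'|\,|H|^n,
\end{equation}
where $H'$ is the commutator subgroup. For crossed product gradings Haile and Natapov \cite{HN} counted Eulerian graphs and proved
\begin{equation}\label{HN}
c_n^G(M_k(\cc))\sim (4\pi)^{\frac{1-k}{2}}\,k^{\frac k2+1}\ n^{\frac{1-k}{2}}k^{2n}.
\end{equation}
They observed that the power of $n$ is $(1-d_e)/2$ in all three cases. Karasik and Shpigelman \cite{KS} then proved that $c_n^G(A)\sim\alpha\, n^{(1-d_e)/2}d^n$ for every $G$--simple algebra with $G$ finite. They computed $\alpha$ for elementary gradings and left it undetermined in general.

We determine the constant for every $G$--simple algebra and every group $G$ (Theorem \ref{main}):
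\begin{equation}\label{constant}
\alpha=\frac{|H'|}{[N:H]}\,(2\pi)^{\frac{1-k}{2}}\,2^{\frac{1-d_e}{2}}\,k^{\frac{d_e+4}{2}}\prod_{i=1}^r 1!\,2!\cdots(k_i-1)! .
\end{equation}
Formulas (\ref{regev}), (\ref{fine}) and (\ref{HN}) are special cases.\footnote{For elementary gradings, the constant displayed in Theorem A of the arXiv version of \cite{KS} differs from (\ref{constant}). That display appears to be misprinted, since it does not reduce to (\ref{regev}) for the trivial grading.} In contrast with these cases, the general constant depends on the cocycle.

We also go beyond the leading term. Let $\Gamma$ be the group of graded automorphisms of $A$ and put $\bar c_n(A)=\dim\Hom_\Gamma(A^{\otimes n},A)$, a number given by a character integral. We prove that for some $b$
\begin{equation}\label{error}
0\le \bar c_n(A)-c_n^G(A)=O(n^bs^n),
\end{equation}
where $s<d$ is the largest dimension of a proper semisimple graded subalgebra of $A$. In particular $c_n^G(A)$ has a complete asymptotic expansion.

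The number $d_e-1$ is the dimension of $\Gamma$, and in this form the observation of Haile and Natapov holds far outside the associative setting. Suppose that $A$ is any simple algebra with linear operators, and that the $SL(A)$--orbit of its structure tensor is closed. Let $\Gamma$ be its automorphism group and $K$ a maximal compact subgroup of $\Gamma$. We show (Theorem \ref{general}) that
\begin{equation}\label{generalformula}
c_n(A)\sim\frac{d\,(2\pi d)^{\frac12\dim\Gamma}}{\vol K}\ n^{-\frac12\dim\Gamma}\,d^n .
\end{equation}
The orbit condition holds for semisimple associative, alternative, Lie and Jordan algebras with a grading, an involution or a semisimple Hopf action (Proposition \ref{classical}). For simple algebras of these kinds the exponential rate has been studied in \cite{GRZ,GSZ,Go}, among others. To our knowledge the finer asymptotics were known only in special cases, such as $\mathfrak{sl}_2$ and matrices with involution \cite{BGR,HN2}. Some hypothesis besides simplicity is needed in (\ref{generalformula}), because there is a four dimensional simple algebra whose exponent is less than $4$ \cite{ZR}.

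The plan of comparing $c_n$ with $\bar c_n$ is that of Regev and Formanek, and it is also followed in \cite{KS}. There it rests on an explicit description of the invariants, which we do not need. We use instead two other known ideas. One is Razmyslov's method \cite{Ra} of absorbing traces into alternating polynomials in the multiplication algebra; see also \cite{I,DZ}. The other is that the invariants of a structure with a closed orbit arise by contracting its structure tensors; see \cite{DM,Me}. Section \ref{sec:cov} combines them to compare the two sequences, and Section \ref{sec:asy} derives the asymptotic formulas.

Our last result returns to crossed product gradings. It shows that the base $s$ in (\ref{error}) cannot be lowered for them:
$$c_n^G(M_k(\cc))=\frac1k\sum_{n_1+\dots+n_k=n+1}\binom{n+1}{n_1,\dots,n_k}^2-\big((k-1)^2+1\big)^{n+O(\log n)} .$$

\section{Polynomial operations and the covariants of the automorphism group.}\label{sec:cov}

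We start by placing gradings in a wider setting. The standard theorems of invariant theory used below can be found in \cite{PV}.

\begin{df}
An {\it algebra with operators} is a finite dimensional complex vector space $A$ with a nonzero bilinear product $\mu_0$ and linear maps $\theta_1,\dots,\theta_p:A\to A$, $p\geq0$. It is {\it simple} if $0$ and $A$ are the only subspaces stable under the $\theta_i$ and under all left and right multiplications $L_y,R_y$. Its {\it structure tensor} is the point $\mu=(\mu_0,\theta_1,\dots,\theta_p)$ of the $GL(A)$--module
$$\cS=\Hom(A\otimes A,A)\oplus\End(A)^p .$$
We call $A$ {\it polystable} if the orbit $SL(A)\mu$ is closed in $\cS$.
\end{df}

Let $d=\dim A$ and let $\Gamma\subset GL(A)$ be the stabilizer of $\mu$, that is, the automorphism group. The multilinear monomials in $n$ variables, built from the product and the operators, span a subspace of $\Hom_\Gamma(A^{\otimes n},A)$. We denote the dimension of the subspace by $c_n(A)$ and that of the whole space by $\bar c_n(A)$.

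For a graded algebra we take as operators the projections $\pi_g$ onto the nonzero components. Every monomial is then a sum of monomials in the $\pi_g(x_i)$ that contain no further operators, and so $c_n(A)=c_n^G(A)$. In the same way one recovers the usual codimensions of an algebra with an involution or a Hopf action.

Until Proposition \ref{classical} we assume that $A$ is simple and polystable.

\begin{lem}\label{semiinv}
There are an integer $q\geq1$ and a polynomial $\Phi$ on $\cS$ such that $\Phi(\mu)=1$ and $\Phi(g^{-1}\nu)=\det(g)^q\Phi(\nu)$ for all $g\in GL(A)$ and $\nu\in\cS$. The orbit $GL(A)\mu$ is closed in $\{\Phi\neq0\}$. The group $\Gamma$ is reductive, and $\det^q=1$ on $\Gamma$.
\end{lem}

\proof The structures with zero product form a closed $SL(A)$--stable set disjoint from the closed orbit of $\mu$. Hence some $SL(A)$--invariant polynomial vanishes on this set and not at $\mu$. Passing to a homogeneous component and rescaling, we get an invariant $\Phi$ with $\Phi(\mu)=1$ that is homogeneous of degree $l\geq1$ in the product. The scalar $z^{-1}\id$ multiplies the product by $z$ and fixes the operators, so it multiplies $\Phi$ by $z^l$. Taking for $z$ a primitive $d$th root of unity shows that $l=qd$ for an integer $q$. The transformation rule follows, and it gives $\det^q=1$ on $\Gamma$.

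Suppose that $(z_ih_i)\mu\to\nu$, where the $z_i$ are scalars, $h_i\in SL(A)$ and $\Phi(\nu)\neq0$. Then $z_i^{-l}\to\Phi(\nu)$, so along a subsequence $z_i$ tends to some $z\neq0$. Thus $h_i\mu\to (z^{-1}\id)\nu$, and this limit lies in $SL(A)\mu$. Therefore $GL(A)\mu$ is closed in $\{\Phi\neq0\}$. In particular it is affine, and $\Gamma$ is reductive by Matsushima's criterion. \qed

\medskip

Fix a basis of $A$ and view $X=A^d$ as the space of square matrices $x$ with columns $x_1,\dots,x_d$. Put $D(x)=\det x$, and let $X^\circ=\{D\neq0\}$ be the set of bases of $A$. We shall work with the following spaces of polynomial maps on $X$.

\begin{itemize}
\item $\cC=\cc[X]^\Gamma$ is the ring of invariants.
\item $\cM$ is the $\cC$--module of covariants, that is, of $\Gamma$--equivariant polynomial maps $X\to A$.
\item $\cF\subset\cM$ is the span of all monomials in $x_1,\dots,x_d$.
\item $\cE$ is the unital associative algebra of maps $X\to\End(A)$ generated by the $\theta_i$ and by $L_u,R_u$ for $u\in\cF$. Clearly $\cE\cF\subset\cF$.
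\item $\cT\subset\cC$ is the algebra generated by the traces of the elements of $\cE$.
\end{itemize}

If $w\in\cF^d$, the substitution $x\mapsto w(x)$ maps each of $\cF,\cE,\cT$ into itself. Our aim is to show that $\cF$ fills up most of $\cM$. We first allow traces and denominators.

\begin{lem}\label{traces}
If $v,w\in\cF^d$, then $D(v)D(w)^{q-1}\in\cT$. Moreover $\cc[X^\circ]^\Gamma=\cT[D^{-q}]$.
\end{lem}

\proof The function $\Phi(\nu)D(y^1)\cdots D(y^q)$ on $\cS\times X^q$ is $GL(A)$--invariant. By the first fundamental theorem for $GL(A)$, it is a linear combination of complete contractions of copies of the product of $\nu$, the operators of $\nu$ and the vectors $y^i_j$. Each of these tensors has exactly one output. Represent a contraction by a directed graph with one vertex for each tensor, and with an edge from each tensor to the tensor that receives its output.

Every vertex has out-degree one, so each component of the graph is a directed cycle with rooted trees attached. The value of a tree is a monomial $u$ in the vectors. A vertex on the cycle is either an operator or a product one of whose arguments is such a $u$. Hence the value of the component is the trace of a composition of operators and multiplications $L_u,R_u$. Setting $\nu=\mu$, $y^1=v$ and $y^2=\dots=y^q=w$ proves the first statement. By Cramer's rule it implies that, when $D(w)\neq0$,
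\begin{equation}\label{cramer}
\text{the coordinates of any $u\in\cF$ in the basis $w$ lie in $D(w)^{-q}\,\cT$.}
\end{equation}

The map $x\mapsto x^{-1}\mu$ identifies $\Gamma\backslash X^\circ$ with the orbit $GL(A)\mu$. By Lemma \ref{semiinv}, the coordinate ring of the orbit is generated by the coordinates of $\cS$ and $1/\Phi$. These pull back to $D^{-q}$ and to the coordinates of the elements $x_ix_j$ and $\theta_i(x_j)$ in the basis $x$. Now apply (\ref{cramer}) with $w=x$. \qed

\medskip

Next we remove the traces. Let $\Delta$ be a nonzero alternating $d^2$--linear form on $\End(A)$. Formanek \cite{F2} (see also \cite[Section 5.7]{GZ}) proved that Regev's polynomial, which is multilinear and alternating in each of two sets of $d^2$ variables, is a central polynomial for $M_d(\cc)$ that is not an identity. After rescaling, it is an associative polynomial $P$ with
\begin{equation}\label{formanek}
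P(U_1,\dots,U_{d^2};V_1,\dots,V_{d^2})=\Delta(U)\Delta(V)\id\qquad (U_i,V_i\in\End(A)).
\end{equation}

\begin{lem}\label{absorb}
There is a positive power $\delta$ of $D^q$ such that $\delta(w)\,\cT\cF\subset\cF$ for every $w\in\cF^d$.
\end{lem}

\proof Let $Q$ be the span of the functions $\Delta(U)\Delta(V)$ with $U_i,V_i\in\cE$. By (\ref{formanek}) we have $Q\cdot\id\subset\cE$. Hence $Q\cF\subset\cF$ and, taking traces, $Q\subset\cT$. Left multiplication by $Z$ on $\End(A)$ has trace $d\tr Z$, so
$$\sum_i\Delta(U_1,\dots,ZU_i,\dots,U_{d^2})=d\,\tr(Z)\,\Delta(U).$$
Thus $Q$ is an ideal of $\cT$.

If $a\in X^\circ$, the algebra of values $\cE(a)$ contains the operators and all multiplications. Since $A$ is simple, Burnside's theorem gives $\cE(a)=\End(A)$. So $Q$ has no common zero on $X^\circ$. By Lemma \ref{traces} and the Nullstellensatz, $Q$ generates the unit ideal of $\cT[D^{-q}]$, and therefore contains a positive power $\delta$ of $D^q$. Finally $Q$ is stable under substitutions, so $\delta(w)\in Q$ and $\delta(w)\cT\cF\subset Q\cF\subset\cF$. \qed

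\medskip

The coordinates of a covariant in the basis $x$ belong to $\cc[X^\circ]^\Gamma$. Hence Lemma \ref{traces} shows that for each $c\in\cC$ and each $\phi\in\cM$,
\begin{equation}\label{local}
\delta^jc\in\cT\quad\text{and}\quad\delta^j\phi\in\cT\cF\qquad\text{for all large $j$.}
\end{equation}
To turn this into a statement about codimensions we must control $j$.

The group $GL_d$ acts on $\cF$ and $\cM$ by linear substitutions of $x_1,\dots,x_d$. For a partition $\lambda$ with at most $d$ parts, let $m_\lambda\le\bar m_\lambda$ be the multiplicities in $\cF$ and $\cM$ of the irreducible module with highest weight $\lambda$. Let $f^\lambda$ be the degree of the corresponding character of the symmetric group. By Schur--Weyl duality $c_n(A)=\sum_{\lambda\vdash n}m_\lambda f^\lambda$ and $\bar c_n(A)=\sum_{\lambda\vdash n}\bar m_\lambda f^\lambda$. There are at most $(n+1)^d$ terms in these sums. Also $\bar m_\lambda\le d\dim S_\lambda(A)\le d(n+1)^{d^2}$, where $S_\lambda$ is the Schur functor, and $f^\lambda\le n!/(\lambda_1!\cdots\lambda_d!)$. Therefore
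\begin{equation}\label{defect}
0\le\bar c_n(A)-c_n(A)\le d\,(n+1)^{d^2+d}\max_{\lambda\vdash n,\ m_\lambda\neq\bar m_\lambda}\ \frac{n!}{\lambda_1!\cdots\lambda_d!},
\end{equation}
where an empty maximum is zero.

The highest weight vectors in $\cc[X]$ span the algebra generated by the $j\times j$ minors of the first $j$ columns of $x$, for $1\le j\le d$. Such a minor has weight $(1^j)$. We apply Hilbert's finiteness theorem to the action of the reductive group $\Gamma$ on this algebra. It gives finitely many nonconstant highest weight vectors $z_i\in\cC$ and finitely many highest weight vectors $\phi_j\in\cM$ such that the products
\begin{equation}\label{products}
\Big(\prod_i z_i^{e_i}\Big)\phi_j
\end{equation}
span all highest weight vectors of $\cM$. So $m_\lambda=\bar m_\lambda$ as soon as every product (\ref{products}) of weight $\lambda$ lies in $\cF$.

\begin{prop}\label{rect}
There is a constant $B$ such that $m_\lambda=\bar m_\lambda$ whenever $|\lambda|\geq B(\lambda_1-\lambda_d+1)$.
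\end{prop}

\proof If the first and the $d$th parts of the weight of $z_i$ are equal, then $z_i$ is a scalar multiple of a power of $D$. Every other $z_i$ contributes at least $1$ to $\lambda_1-\lambda_d$. Up to a scalar, a product (\ref{products}) of weight $\lambda$ can therefore be written as
$$\delta^l\,z\,z_{i_1}\cdots z_{i_t}\,\phi_j,\qquad t\le\lambda_1-\lambda_d,$$
where $z$ is one of the finitely many powers of $D$ that lie in $\cC$ and have degree less than $\deg\delta$. Choose one exponent $b$ for which (\ref{local}) holds for all these $z$, all the $z_i$ and all the $\phi_j$. If $l>b(t+2)$, the product lies in $\delta\cT\cF$, and hence in $\cF$ by Lemma \ref{absorb}. If $l\le b(t+2)$, its degree is less than $B(t+1)$ for a constant $B$ independent of $\lambda$. The hypothesis excludes the second case. \qed

\begin{thm}\label{compare}
If $A$ is simple and polystable, there is a real number $d_0<d$ such that $\bar c_n(A)-c_n(A)=O(d_0^n)$.
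\end{thm}

\proof Let $n\geq2B$ and suppose that $\lambda\vdash n$ has $m_\lambda\neq\bar m_\lambda$. By Proposition \ref{rect}, the probability vector $\xi=\lambda/n$ satisfies $\xi_1-\xi_d\geq1/(2B)$. The entropy $h(\xi)=-\sum\xi_i\log\xi_i$ attains its maximum $\log d$ only at the uniform vector. On the compact set defined by the last inequality it is thus at most $\log d-\varepsilon$ for some $\varepsilon>0$. Since $n!/(\lambda_1!\cdots\lambda_d!)\le e^{nh(\xi)}$, the theorem follows from (\ref{defect}). \qed

\medskip

It remains to check that the familiar algebras are polystable. The first half of the proof is the usual rigidity argument.

\begin{prop}\label{classical}
Let $A$ be a semisimple associative, alternative, Lie or Jordan algebra. Then $A$ is polystable for each of the following choices of operators:

(a) the projections of a grading by any group, together with the elements of a finite group of automorphisms and anti-automorphisms that permute the components (the grading and the finite group may be trivial);

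(b) a basis of a finite dimensional semisimple Hopf algebra $\cH$ for which $A$ is a module algebra.
\end{prop}

\proof We use two classical facts about these four classes in characteristic zero \cite{Sch,J}. An algebra is semisimple exactly when the form $\tr L_{yz}$ (the Killing form in the Lie case) is nondegenerate. Moreover the radical of any algebra has a complementary subalgebra.

Let $Y$ be the closure of $SL(A)\mu$ and let $\nu\in Y$ have product $\nu_0$. Then $\nu_0$ belongs to the same class as $\mu_0$. The discriminant of the trace form is constant on $Y$, so $\nu_0$ is semisimple. Its derivations are skew for that form and hence have trace zero.

Let $\psi$ be a tangent vector at $\nu_0$ to the variety of all products in the class. The algebra $A\oplus\varepsilon A$, $\varepsilon^2=0$, with product $\nu_0+\varepsilon\psi$ is in the class and has radical $\varepsilon A$. A complementary subalgebra has the form $\{y+\varepsilon\eta(y)\}$ with $\eta\in\End(A)$, and then $\psi(y,z)=\eta(yz)-\eta(y)z-y\eta(z)$. Thus $\psi$ is tangent to the $GL(A)$--orbit of $\nu_0$, and this orbit is open in the variety. As $\nu_0$ is a limit of products isomorphic to $\mu_0$, we get $\nu_0\cong\mu_0$. Consequently the spaces $\Der(\nu_0)$ form a vector bundle over $Y$.

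The relations in (a) or (b) are closed conditions, so the operators of $\nu$ satisfy them. We construct a projection of $\Der(\nu_0)$ onto the derivations that commute with these operators. In case (a), send $\eta$ to $\sum_g\pi_g\eta\pi_g$. This is a derivation, as one sees by taking the component of degree $gh$ in $\eta(yz)=\eta(y)z+y\eta(z)$ for $y,z$ of degrees $g,h$. Then average over conjugation by the finite group.

In case (b), let $\Lambda$ be the normalized integral of $\cH$ and $S$ the antipode. We have $S^2=\id$, and $\Lambda$ is cocommutative \cite{LR}. In Sweedler's notation, $\eta\mapsto\bar\eta=\Lambda_1\eta S(\Lambda_2)$ projects $\End(A)$ onto the maps that commute with $\cH$. If $\eta$ is a derivation, then
$$\bar\eta(yz)=(\Lambda_1\eta S(\Lambda_4)y)(\Lambda_2S(\Lambda_3)z)+(\Lambda_1S(\Lambda_4)y)(\Lambda_2\eta S(\Lambda_3)z).$$
The first term is $\bar\eta(y)z$. Cocommutativity lets us permute the indices cyclically, so the second term is $(\Lambda_4S(\Lambda_3)y)(\Lambda_1\eta S(\Lambda_2)z)=y\bar\eta(z)$. Hence $\bar\eta$ is a derivation.

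In both cases the projection depends continuously on $\nu$, so its rank is constant on the connected set $Y$. Its image is the Lie algebra of the stabilizer of $\nu$ in $SL(A)$. All orbits in $Y$ therefore have the same dimension. The boundary of an orbit consists of orbits of smaller dimension, so $Y=SL(A)\mu$. \qed

\section{The asymptotics of the codimensions.}\label{sec:asy}

In this section we evaluate $\bar c_n(A)$, first in general and then for associative $G$--simple algebras, where we also sharpen Theorem \ref{compare}.

Let $K$ be a maximal compact subgroup of $\Gamma$. The norm $|Z|^2=-\tr_A(Z^2)$ on its Lie algebra defines a bi-invariant metric, and $\vol K$ denotes the total volume of all components. If $\Gamma$ is finite, then $\vol K=|\Gamma|$. The estimate of the integral below is of a familiar type; compare \cite{Bi}.

\begin{thm}\label{general}
Let $A$ be a simple polystable algebra with operators, $d=\dim A$ and $\kappa=\dim\Gamma$. There are constants $a_1,a_2,\dots$ such that for every $j\geq0$
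$$c_n(A)=\frac{d\,(2\pi d)^{\kappa/2}}{\vol K}\ n^{-\kappa/2}\,d^n\Big(1+\frac{a_1}{n}+\dots+\frac{a_j}{n^j}+O(n^{-j-1})\Big).$$
\end{thm}

\proof By Theorem \ref{compare} it is enough to prove the formula for $\bar c_n(A)$. Let $\chi$ be the character of $K$ on $A$. Since $\Gamma$ is reductive,
\begin{equation}\label{integral}
\bar c_n(A)=\frac1{\vol K}\int_K\chi(\gamma)\,\overline{\chi(\gamma)}^{\,n}\,d\gamma .
\end{equation}
We have $|\chi(\gamma)|<d$ unless $\gamma$ is a scalar. The only scalar automorphism is the identity, because the product is nonzero. Hence the complement of any neighborhood of the identity contributes an exponentially small multiple of $d^n$.

By Lemma \ref{semiinv} every $Z$ in the Lie algebra of $K$ has trace zero, so
$$\overline{\chi(\exp Z)}=d\,\exp\big(-|Z|^2/(2d)+O(|Z|^3)\big).$$
Laplace's method now applies. After the substitution $Z=W/\sqrt n$, the leading term of the integral in (\ref{integral}) is
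$$d^{n+1}n^{-\kappa/2}\int e^{-|W|^2/(2d)}\,dW=d^{n+1}n^{-\kappa/2}(2\pi d)^{\kappa/2}.$$
In the higher terms, the coefficient of each odd power of $n^{-1/2}$ is an odd function of $W$ and integrates to zero. \qed

\medskip

The volume is given by a classical formula \cite{HC,Mac}. If $K^0$ is a compact connected group with a bi-invariant metric, $T$ is a maximal torus, and $\rho$ is half the sum of the positive roots $\beta$, then
\begin{equation}\label{volume}
\vol K^0=\vol T\prod_{\beta>0}\frac{2\pi}{(\rho,\beta)} .
\end{equation}

\begin{cor}
Let $L$ be a simple Lie algebra of dimension $d$, with simple roots $\beta_1,\dots,\beta_\ell$ and with inner product induced by the Killing form. Then
$$c_n(L)\sim\frac{d^{\,1+d/2}\sqrt{\det\big((\beta_i,\beta_j)\big)}\ \prod_{\beta>0}(\rho,\beta)}{(2\pi)^{\ell/2}\,|\Out L|}\ n^{-d/2}\,d^n .$$
If $L$ is any semisimple Lie algebra that is graded simple for a grading by a group $G$, then $c_n^G(L)\sim\alpha\, n^{-\frac12\dim L_e}(\dim L)^n$ with $\alpha>0$ given by Theorem \ref{general}.
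\end{cor}

\proof Theorem \ref{general} applies by Proposition \ref{classical}. In the first case $\kappa=d$, and $K$ has $|\Out L|$ components. Its identity component is the compact adjoint group, whose character lattice is the root lattice. Thus $\vol T=(2\pi)^\ell\det((\beta_i,\beta_j))^{-1/2}$. Now use (\ref{volume}), noting that there are $(d-\ell)/2$ positive roots. In the second case all derivations are inner and $\ad$ is injective. Since $\sum_g\pi_g(\ad y)\pi_g=\ad\pi_e(y)$, the Lie algebra of $\Gamma$ is $\ad L_e$. \qed

\medskip

In the same way the codimensions of the octonions grow like a constant times $n^{-7}8^n$, and those of the Albert algebra like a constant times $n^{-26}27^n$. Their automorphism groups are $G_2$ and $F_4$.

From now on $A$ is the associative $G$--simple algebra (\ref{BSZ}). It is semisimple, and therefore polystable by Proposition \ref{classical}. We first describe its automorphism group, following the usual treatment of graded isomorphisms \cite[Chapter 2]{EK}.

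\begin{lem}\label{aut}
The identity component of $\Gamma$ is $A_e^\times/\cc^\times$, acting by conjugation. Its index in $\Gamma$ is $[H:H'][N:H]$.
\end{lem}

\proof Let $V=(\cc^\sigma H)^k$ be the space of rows, with standard basis $v_1,\dots,v_k$ and with $\deg(u_hv_i)=hg_i$. It is a graded left $\cc^\sigma H$--module and a graded simple right $A$--module, and each of the two algebras is the centralizer of the other. The right ideals $(1\otimes e_{ii})A$ are copies of $V$ with degrees shifted on the left. Their direct sum is $A$, so every graded simple right $A$--module is a shift of $V$.

Let $\widetilde\Gamma$ be the group of linear bijections $\Psi$ of $V$ that normalize $\cc^\sigma H$ and satisfy $\Psi(V_g)=V_{tg}$ for all $g$, for some $t=t(\Psi)\in G$. The rule $\Psi(vy)=\Psi(v)\varphi(y)$, for $y\in A$, defines a homomorphism $\Psi\mapsto\varphi$ from $\widetilde\Gamma$ to $\Gamma$. It is onto, because twisting $V$ by any $\varphi\in\Gamma$ gives a graded simple module, which is a shift of $V$. Its kernel consists of the nonzero multiples of the elements $u_h$.

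We claim that the homomorphism $t:\widetilde\Gamma\to G$ has image $N$. The element $\Psi u_h\Psi^{-1}$ of $\cc^\sigma H$ has degree $tht^{-1}$. Hence $t$ normalizes $H$ and fixes the class of $\sigma$. Also $\dim V_g$ is the number of $i$ with $Hg_i=Hg$, and $\dim V_g=\dim V_{tg}$. So $t\in N$. Conversely, given $t\in N$, choose an automorphism $\psi$ of $\cc^\sigma H$ with $\psi(u_h)\in\cc u_{tht^{-1}}$. Choose also $\tau\in S_k$ and $h_i\in H$ with $tg_i=h_ig_{\tau(i)}$. Then $\Psi(uv_i)=\psi(u)u_{h_i}v_{\tau(i)}$ defines an element of $\widetilde\Gamma$ with $t(\Psi)=t$.

If $t(\Psi)=e$, then $\Psi u_h\Psi^{-1}=\omega(h)u_h$ for a linear character $\omega$ of $H$. Every $\omega$ occurs, and $\omega=1$ exactly when $\Psi$ is right multiplication by an element of $A_e^\times$. These right multiplications thus form a connected normal subgroup of index $|N|\,[H:H']$ in $\widetilde\Gamma$. The kernel of $\widetilde\Gamma\to\Gamma$ meets this subgroup in the scalars, and meets exactly $|H|$ of its cosets. The lemma follows. \qed

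\medskip

We turn to the error term. Recall that $s$ is the largest dimension of a proper semisimple graded subalgebra of $A$. Subalgebras need not contain $1$, and the zero subalgebra is allowed.

\begin{lem}\label{contract}
Let $a\in X$ and let $A'$ be the graded subalgebra generated by the entries of $a$. The closure of $\Gamma a$ contains a tuple whose entries lie in a semisimple graded subalgebra of dimension at most $\dim A'$. If $A'$ is nilpotent, this closure contains $0$.
\end{lem}

\proof The radical $\mathfrak n$ of $A'$ is the kernel of the form $\tr_AL_{yz}$ on $A'$. It is graded, since $\tr_AL_y=0$ for homogeneous $y$ of degree other than $e$. Consider the chain of graded right ideals $I_0=A$ and $I_j=\mathfrak n^jA$, $j\geq1$. As $A$ is a direct sum of graded simple right modules, $I_{j+1}$ has a graded complement in $I_j$. Decomposing $1$ along these complements gives orthogonal idempotents $\epsilon_j\in A_e$ with sum $1$ and with $I_j=\oplus_{i\geq j}\epsilon_iA$.

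For $y\in A'$ we have $yI_j\subset I_j$, so $\epsilon_iy\epsilon_j=0$ when $i<j$. For $y\in\mathfrak n$ we also have $\epsilon_jy\epsilon_j=0$. Conjugation by $\sum_jz^j\epsilon_j$, with $z\in\cc^\times$, belongs to $\Gamma$. It sends $y\in A'$ to $\sum_{i\geq j}z^{i-j}\epsilon_iy\epsilon_j$, which tends to $\sum_j\epsilon_jy\epsilon_j$ as $z\to0$. The limit map is a graded homomorphism $A'\to A$ that kills $\mathfrak n$. Its image is the required subalgebra, and it is zero if $A'=\mathfrak n$. \qed

\medskip

Formanek \cite{F1,F2} showed that for ungraded matrices $m_\lambda=\bar m_\lambda$ when $\lambda_d\geq2$. In the next proposition it is enough that row $s+1$ be long.

\begin{prop}\label{strip}
There is a constant $b$ such that $m_\lambda=\bar m_\lambda$ whenever $\lambda_{s+1}>b$.
\end{prop}

\proof We first show that $\cM$ is a finitely generated $\cT$--module. Suppose that all homogeneous elements of $\cT$ of positive degree vanish at $a\in X$. Then $\tr L_y=0$ for every $y$ in the graded subalgebra $A'=\cF(a)$. Applied to the powers of $y$, this shows that $A'$ is nil, and hence nilpotent. By Lemma \ref{contract}, $a$ is in the null cone of $\Gamma$. Hilbert's criterion says that $\cC$ is finite over any graded subalgebra whose elements of positive degree cut out the null cone. So $\cC$ is finite over $\cT$, and $\cM$ is finite over $\cC$ because $\Gamma$ is reductive.

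Consider the ideal $J=\{c\in\cC: c\cM\subset\cF\}$ of $\cC$. We claim that a tuple $a$ that generates $A$ as a graded algebra is not a common zero of $J$. Choose $w\in\cF^d$ such that $w(a)$ is a basis. By (\ref{cramer}) we have $x=w\xi$ for a $d\times d$ matrix $\xi$ with entries in $\cT[\delta(w)^{-1}]$. Let $\phi\in\cM$. Expanding in the entries of an indeterminate matrix $\zeta$, write
$$\phi(x\zeta)=\sum_iP_i(\zeta)\,\psi_i(x),$$
where the $P_i$ are monomials and $\psi_i\in\cM$. Then $\phi(x)=\sum_iP_i(\xi)\psi_i(w)$. Substituting $w$ in (\ref{local}) gives $\delta(w)^j\psi_i(w)\in\cT\cF$ for large $j$. Hence $\delta(w)^j\phi\in\cT\cF$ for large $j$. As $\cM$ is finite over $\cT$, one $j$ works for all $\phi$. By Lemma \ref{absorb}, $\delta(w)^{j+1}\in J$. This element does not vanish at $a$, which proves the claim.

Now let $z_i$ be one of the generators in (\ref{products}) whose weight has more than $s$ nonzero parts. It is a sum of products of minors, each product containing a minor of order greater than $s$. So it vanishes on all tuples of rank at most $s$. Being invariant, it then vanishes on all tuples that do not generate $A$, by Lemma \ref{contract}. In particular it vanishes on the zeros of $J$. The Nullstellensatz and the Reynolds operator give $z_i^l\in J\cc[X]\cap\cC=J$, and we may take the same $l$ for all such $i$.

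If $\lambda_{s+1}$ exceeds a suitable constant, every product (\ref{products}) of weight $\lambda$ contains one of these generators with exponent at least $l$. The product then lies in $J\cM\subset\cF$. \qed

\medskip

We can now prove the main theorem on graded codimensions.

\begin{thm}\label{main}
Let $G$ be any group and let $A$ be the $G$--simple algebra (\ref{BSZ}). Then $0\le\bar c_n(A)-c_n^G(A)=O(n^bs^n)$ for some $b$, and
$$c_n^G(A)=\alpha\ n^{\frac{1-d_e}{2}}\,d^n\big(1+O(1/n)\big),$$
where
$$\alpha=\frac{|H'|}{[N:H]}\,(2\pi)^{\frac{1-k}{2}}\,2^{\frac{1-d_e}{2}}\,k^{\frac{d_e+4}{2}}\prod_{i=1}^r 1!\,2!\cdots(k_i-1)! .$$
The factor $1+O(1/n)$ has a complete asymptotic expansion in powers of $1/n$.
\end{thm}

\proof By Proposition \ref{strip}, a partition with $m_\lambda\neq\bar m_\lambda$ has at most a fixed number $b_0$ of boxes below row $s$. For such $\lambda\vdash n$ with $n>b_0$ we have $n!/(\lambda_1!\cdots\lambda_d!)\le n^{b_0}s^n$. The first statement follows from (\ref{defect}).

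For the rest we apply Theorem \ref{general}. By Lemma \ref{aut}, $\kappa=d_e-1$ and $K^0=(U(k_1)\times\dots\times U(k_r))/U(1)$. Identify the Lie algebra of $K^0$ with the traceless block diagonal skew-Hermitian $k\times k$ matrices $Z$. Such a matrix acts on $A$ as $\id\otimes\ad Z$, so
$$|Z|^2=-2k|H|\,\tr(Z^2),$$
where the trace on the right is the ordinary matrix trace. For the norm $-\tr(Z^2)$, formula (\ref{volume}) gives
$$\vol U(k_i)=\frac{(2\pi)^{(k_i^2+k_i)/2}}{1!\,2!\cdots(k_i-1)!},$$
and the circle of scalar matrices has length $2\pi\sqrt k$. Rescaling the metric and multiplying by the number of components, we obtain
$$\vol K=[H:H']\,[N:H]\ (2k|H|)^{\frac{d_e-1}{2}}\ \frac{(2\pi)^{\frac{d_e+k}{2}}}{2\pi\sqrt k\ \prod_i1!\,2!\cdots(k_i-1)!}.$$
Since $d=|H|k^2$, the quotient $d(2\pi d)^{(d_e-1)/2}/\vol K$ equals $\alpha$. \qed

\medskip

Here is an example in which the cocycle matters. Let $H=C_3\times C_3$, let $G=H\rtimes\langle t\rangle$, where $t$ has order two and interchanges the factors, and take the tuple $(e,t)$. The element $t$ inverts $H^2(H,\cc^\times)\cong C_3$. Hence $N=G$ if the class of $\sigma$ is trivial and $N=H$ otherwise. The codimensions are asymptotic to $2\cdot36^n/\sqrt{\pi n}$ in the first case and to $4\cdot36^n/\sqrt{\pi n}$ in the second.

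For a particular algebra the error can be smaller than the bound in Theorem \ref{main}. It is zero for the group algebra of an abelian group, for instance. For crossed product gradings, however, the bound is attained up to a power of $n$. Put
$$p_k(n)=\sum_{n_1+\dots+n_k=n}\binom{n}{n_1,\dots,n_k}^2 .$$

\begin{thm}
Let $M_k(\cc)$ have the crossed product grading by a group $G$ of order $k\geq2$. Then $s=(k-1)^2+1$, $\bar c_n=\frac1kp_k(n+1)$, and for some $b$
$$\frac{s^n-1}{(n+1)^{k-2}}\ \le\ \frac1k\,p_k(n+1)-c_n^G(M_k(\cc))=O(n^bs^n).$$
\end{thm}

\proof A proper semisimple subalgebra of $M_k(\cc)$ is a sum of matrix algebras whose sizes are less than $k$ and add up to at most $k$. Its dimension is at most that of $M_{k-1}(\cc)\oplus\cc$, which is graded. This gives $s$.

By Lemma \ref{aut}, $\Gamma$ has $k$ components. They consist of the conjugations by monomial matrices that permute the indices by a left translation of $G$. If the translation is nontrivial, no line $\cc e_{ij}$ is fixed and $\chi=0$. On the diagonal torus $\chi=|z_1+\dots+z_k|^2$. Hence (\ref{integral}) gives $\bar c_n=\frac1kp_k(n+1)$, and the upper bound follows from Theorem \ref{main}.

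For the lower bound we use the counts in \cite[Section 3]{HN}. Consider directed graphs with vertex set $G$ and with edges labeled $1,\dots,n$. Those having an Eulerian path from $e$ number $c_n^G(M_k(\cc))$. Those whose in-degrees and out-degrees are as required for such a path, whether or not they are connected, number $\frac1kp_k(n+1)$. The balanced graphs with $i$ labeled edges on $k-1$ vertices number $p_{k-1}(i)$.

Let $i\geq1$ of the edges form a balanced graph on $G\setminus\{e\}$, and let the others be loops at $e$. Such a graph satisfies the degree condition but has no Eulerian path from $e$. The difference in question is therefore at least $\sum_{i=1}^n\binom ni p_{k-1}(i)$. The sum defining $p_{k-1}(i)$ has at most $(n+1)^{k-2}$ terms, so the Cauchy--Schwarz inequality gives $p_{k-1}(i)\geq(k-1)^{2i}/(n+1)^{k-2}$. The binomial theorem finishes the proof. \qed

\medskip

When $k=2$ the lower bound is an equality, by the formula $c_n^{C_2}(M_2(\cc))=\binom{2n+1}{n}-2^n+1$ of \cite{HN}.

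\end{document}
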